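\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Heis}{\mathcal H}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cone}{\mathfrak M_\ell^{\R}}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Sharp stability for the Geller operator]
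{Sharp Sobolev Stability for the Geller Operator:\\
A Proof by Averaging over Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(n,\ell\geq1\) be integers, \(Q=2(n+\ell)+2\), and \(q=2Q/(Q-2)\).
J.~Li recently obtained the sharp Sobolev inequality for the Geller energy
\(E_\ell\) on the Siegel domain, its cone of extremals \(\cone\), and a
stability estimate, by descent from the corresponding theorems on the
Heisenberg group. We prove these results together, without using those
theorems, in the explicit form
\[
 E_\ell(v)-S_\ell\|v\|_q^2\geq\frac1{400\,Q^5}
 \dist_{\dot S^1_\ell}(v,\cone)^2 .
\]
The proof multiplies a centered function by a bubble, applies the Sobolev
inequality with its still unknown constant, and averages over rotations of
the bubble. It needs no concentration--compactness, no linearization, and
no flow. We also prove the classification of nonnegative finite-energy
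solutions, by a short form of the argument of Jerison and Lee.
\end{abstract}

\maketitle

\section{Introduction}

Stability of a critical Sobolev inequality is usually reached in three
stages, following Bianchi--Egnell \cite{BE}. One finds the best constant
and the extremals. One proves a local estimate from the spectrum of the
linearized equation. One then makes that estimate global by compactness or
by a flow. On the Heisenberg group the first stage is due to Jerison--Lee
\cite{JL88}, with a second proof by Frank--Lieb \cite{FL}, and the other two
were carried out by Loiudice \cite{Lo}.

For the Geller operator, Li \cite{Li} added a fourth stage. He identified
functions on the Siegel domain with \(U(\ell)\)-invariant functions on a
larger Heisenberg group and applied the theorems just mentioned. Loiudice's
theorem controls the distance to all Heisenberg bubbles, so he had to
compare it with the distance to the invariant ones.

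We keep Li's identification and replace all four stages by one estimate,
Proposition~\ref{prop:main}. The usual order is reversed: the remainder term
is obtained first, and the best constant and the extremals are read off
from it.

\subsection{Setup and notation}

Throughout, \(n,\ell\geq1\) are integers, function spaces are real, and
\[
 N=n+\ell\geq2,\qquad Q=2N+2\geq6,\qquad q=2+\frac2N\leq3 .
\]
The group \(\Heis^k=\C^k\times\R\) has the law
\((z,t)(z',t')=(z+z',t+t'+2\im\langle z,z'\rangle)\), where
\(\langle z,z'\rangle=\sum z_j\overline{z_j'}\). Its horizontal gradient
\(\nabla_H\) has components \(X_j=\partial_{x_j}+2y_j\partial_t\) and
\(Y_j=\partial_{y_j}-2x_j\partial_t\), and
\(\Delta_{\Heis^k}=\sum(X_j^2+Y_j^2)\). On
\(\Ucal=\Heis^n\times(0,\infty)\), with the measure
\(d\mu_\ell=\rho^{\ell-1}dz\,dt\,d\rho\), the Geller operator and its energy
are
\begin{gather*}
 \mathcal G_\ell v=-\Delta_{\Heis^n}v-4\rho(v_{\rho\rho}+v_{tt})
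 -4\ell v_\rho,\\
 E_\ell(v)=\int_\Ucal\bigl(|\nabla_Hv|^2+4\rho(v_\rho^2+v_t^2)\bigr)
 \dd\mu_\ell .
\end{gather*}
Completing \(C_c^\infty(\Ucal)\) in the norm \(E_\ell^{1/2}\) gives
\(\dot S^1_\ell(\Ucal)\). For \(\beta>0\) and \((z_0,t_0)\in\Heis^n\), put
\[
 B_{\beta,z_0,t_0}=\bigl[(\rho+\beta+|z-z_0|^2)^2
 +(t-t_0+2\im\langle z,z_0\rangle)^2\bigr]^{-N/2},
\]
and let \(\cone\) consist of all real multiples of these functions. Finally,
\[
 c_\ell=\frac{\pi^\ell}{\Gamma(\ell)},\qquad
 S_\ell=\frac{4\pi N^2}{(4^NN!\,c_\ell)^{1/(N+1)}},\qquad
 \kappa=\frac1{400\,Q^5}.
\]

\subsection{Main results}

The following two statements together contain Theorems~1.1 and~1.3 of
\cite{Li}. The stability constant there is not explicit.

\begin{theorem}[Sharp inequality, extremals, and stability]\label{thm:main}
The cone \(\cone\) lies in \(\dot S^1_\ell(\Ucal)\), and every
\(v\in\dot S^1_\ell(\Ucal)\) satisfies
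\begin{equation}\label{eq:main}
 E_\ell(v)-S_\ell\|v\|_{L^q(\mu_\ell)}^2
 \geq\kappa\,\dist_{\dot S^1_\ell}(v,\cone)^2 .
\end{equation}
The left side vanishes if and only if \(v\in\cone\). In particular,
\(S_\ell\) is the best Sobolev constant.
\end{theorem}

\begin{theorem}[Classification]\label{thm:class}
Let \(v\in\dot S^1_\ell(\Ucal)\) be nonnegative and nonzero, and suppose
that \(\mathcal G_\ell v=v^{q-1}\) weakly against \(C_c^\infty(\Ucal)\).
Then \(v=(4N^2\beta)^{N/2}B_{\beta,z_0,t_0}\) for some \(\beta,z_0,t_0\).
\end{theorem}

\subsection{Method}

The lift and the Cayley transform turn \(v\) into a function \(u\) on the
sphere \(\Sph^{2N+1}\). The energy becomes \(\cE(u)=\|u\|_2^2+\cD(u)\),
where \(\cD\) is the gradient term. The Heisenberg bubbles become functions
\(b_a\) indexed by the unit ball, with \(b_0=1\).
Theorem~\ref{thm:main} rests on three observations.

\emph{(i) Multiplying by a bubble lowers the energy on average.}
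The mean of \(\cE(ub_a)\) over \(|a|=r\) is exactly
\(\cE(u)-\cD(b_a)\cD(u)\). This is a gain of order \(r^2\cD(u)\).

\emph{(ii) The critical norm drops by less.}
The mean of \(\|ub_a\|_q^q\) equals \(\|u\|_q^q\), so the mean of
\(\|ub_a\|_q^2\) loses only a variance. If \(|u|^q\) has center of mass zero,
this variance is \(O(r^4\cD(u))\). For one small fixed \(r\), the gain
exceeds the loss by a multiple of \(\cD(u)\). At no point does \(u\) have to
be close to a bubble.

\emph{(iii) Centering respects the symmetry.}
An invariant function can be centered by a translation and dilation of
\(\Ucal\). It is then compared with a constant, which corresponds to an
element of \(\cone\). So no comparison of cones is needed.

For Theorem~\ref{thm:main} we quote only the Folland--Stein inequality with
some constant, the Cayley change of variables, and the first eigenvalue of
the sub-Laplacian of the sphere. They are stated in \eqref{eq:FS},
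\eqref{eq:cayley}, and \eqref{eq:poincare}. Theorem~\ref{thm:class} also uses
the regularity of weak solutions.

\subsection{Comparison with prior work}

\emph{The Geller family.}
The radial lift and the removal of its axis (Lemma~\ref{lem:lift}) come from
\cite{Li}. The fact that an invariant measure has an invariant barycenter
also appears there, in a min--max construction \cite[Lemma~11.1]{Li}.
Stability is proved there by a different route, through a tangent estimate
and three regimes for the auxiliary center \cite[Section~4]{Li}.

\emph{Heisenberg and CR geometry.}
The closest antecedent of our argument is that of Frank--Lieb
\cite[Section~3]{FL}. They center a minimizer in the manner of Hersch
\cite{He}, test its second variation with the functions \(u\zeta_j\), and sum
over \(j\). Lemma~\ref{lem:average} is a finite version of that summation.
What is new is to use the bubbles themselves as multipliers, which yields an
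estimate for every centered function. Frank and Lieb need a minimizer to
exist. Hang--Wang \cite{HW} avoid that step by using subcritical minimizers;
we use no minimizer of the Sobolev quotient at all. Chen--Lu--Tang--Wang
\cite{CLTW} obtained a stability constant of the optimal order \(1/Q\) on
the Heisenberg group, from the CR Yamabe flow and a local analysis modeled
on \cite{DEFFL}.

\emph{Moment conditions and averaging.}
On the round sphere, improved inequalities for centered functions go back to
Aubin \cite{Au} and Chang--Yang \cite{CY}; see \cite{WZ,WYY} for recent
explicit and sharp versions. Their link with stability is due to
Dolbeault--Esteban--Loss \cite{DEL}, and Chen--Lu \cite{CL} use the same
link for the CR Moser--Onofri inequality. Averaging an inequality over
products with extremals has precedents in other settings: K.~Ball's
inequality for Brascamp--Lieb constants (see \cite{BCCT}), and the random
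tilts used for the logarithmic Sobolev deficit in \cite{ELS}.

\subsection{Scope}

We have not tried to optimize the power of \(Q\) in \(\kappa\). The identity
behind Theorem~\ref{thm:class} is that of Jerison--Lee
\cite[Section~4]{JL88}, and we claim no new idea for that part. Li quotes
their classification; we verify the identity by hand so that neither theorem
rests on a quoted rigidity result. The other results of \cite{Li}, on
profiles, the linearized spectrum, the optimal stability quotient, and
perturbed equations, are not treated.

\subsection{Organization}

Section~\ref{sec:lift} transfers the problem to the sphere.
Section~\ref{sec:stability} contains the averaging argument and proves
Theorem~\ref{thm:main}. Section~\ref{sec:class} proves
Theorem~\ref{thm:class}, using a computation given in
Appendix~\ref{app:JL}.

\section{Radial lift and the spherical model}\label{sec:lift}

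\subsection{The lift}

Write points of \(\Heis^N\) as \((Z,t)\) with
\(Z=(z,w)\in\C^n\times\C^\ell\), and let \(U(\ell)\) act on \(w\). Let
\(\dot H^1\) be the completion of \(C_c^\infty(\Heis^N)\) in the norm
\(\|\nabla_HU\|_2\). The Folland--Stein inequality \cite{FS} says that
\begin{equation}\label{eq:FS}
 \|U\|_q\leq C_N\|\nabla_HU\|_2\qquad(U\in\dot H^1).
\end{equation}
Fix a smooth \(\chi:\R\to[0,1]\) equal to \(1\) on \((-\infty,1]\) and to
\(0\) on \([2,\infty)\).

\begin{lemma}[Radial lift]\label{lem:lift}
The map \(v\mapsto v^\uparrow(z,w,t)=v(z,t,|w|^2)\) is a bijection from
\(\dot S^1_\ell(\Ucal)\) onto the \(U(\ell)\)-invariant subspace of
\(\dot H^1\), and
\[
 \|\nabla_Hv^\uparrow\|_2^2=c_\ell E_\ell(v),\qquad
 \|v^\uparrow\|_q^q=c_\ell\|v\|_{L^q(\mu_\ell)}^q .
\]
\end{lemma}

\begin{proof}
Let \(v\in C_c^\infty(\Ucal)\). The two horizontal derivatives of
\(v^\uparrow\) in the variable \(w_j=x+iy\) are \(2xv_\rho+2yv_t\) and
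\(2yv_\rho-2xv_t\). Their squares, summed over \(j\), give
\(4\rho(v_\rho^2+v_t^2)\). Polar coordinates in \(w\) yield both identities.
Hence the map extends to the completion and has closed range.

The function \(\theta_k(w)=\chi(-k^{-1}\log|w|)\) vanishes near \(w=0\),
equals \(1\) for \(|w|\geq e^{-k}\), and satisfies
\[
 \int_{\C^\ell}|\nabla\theta_k|^2\dd w
 \leq\frac C{k^2}\int_{e^{-2k}}^{e^{-k}}s^{2\ell-3}\dd s\leq\frac Ck .
\]
Thus \(\theta_k\Phi\to\Phi\) in \(\dot H^1\) for every
\(\Phi\in C_c^\infty(\Heis^N)\). Averaging over \(U(\ell)\) is the orthogonal
projection onto the invariant subspace, and it sends \(\theta_k\Phi\) to the
lift of a function in \(C_c^\infty(\Ucal)\). So the range is also dense in
that subspace.
\end{proof}

\subsection{The Cayley transform}

Let \(\Sph\) be the unit sphere of \(\C^{N+1}\), with its uniform probability
measure \(\sigma\). Let \(\nabla_bu(\zeta)\) be the orthogonal projection of
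the gradient of \(u\) onto \(\{\xi:\langle\xi,\zeta\rangle=0\}\), and set
\[
 \cD(u)=\frac1{N^2}\int|\nabla_bu|^2\dd\sigma,\qquad
 \cE(u)=\int u^2\dd\sigma+\cD(u),\qquad \bar u=\int u\dd\sigma .
\]
On spherical harmonics of bidegree \((j,k)\), the form \(N^2\cD\) has the
eigenvalue \(4jk+2N(j+k)\) \cite{Fo}. The least nonzero one is \(2N\), so
\begin{equation}\label{eq:poincare}
 \cE(u-\bar u)\leq\Bigl(1+\frac N2\Bigr)\cD(u)\leq\frac Q3\,\cD(u).
\end{equation}
Put
\[
 \omega=1+|Z|^2-it,\qquad B=|\omega|^{-N},\qquad
 \cC(Z,t)=\Bigl(\frac{2Z}\omega,\frac2\omega-1\Bigr),\qquad
 m=\frac{\pi^{N+1}}{4^NN!}.
\]
The Cayley transform \(\cC\) is a diffeomorphism of \(\Heis^N\) onto
\(\Sph\) minus a point, and it carries \(B^q\,dZ\,dt\) to \(m\sigma\). We
call \(u\) the \emph{spherical form} of \(U=B\cdot(u\circ\cC)\). For
\(u\in C^\infty(\Sph)\), the standard change of variables
\cite[Section~3 and Appendix~A]{FL} reads
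\begin{equation}\label{eq:cayley}
 \|U\|_q^q=m\|u\|_q^q,\qquad \|\nabla_HU\|_2^2=4N^2m\,\cE(u).
\end{equation}
The cutoff \(\chi_R=\chi(|\omega|/R)\) has \(|\nabla_H\chi_R|^2=O(R^{-1})\),
and \(\{|\omega|\leq2R\}\) has volume \(O(R^{N+1})\). Therefore
\begin{equation}\label{eq:cutoff}
 \int_{\Heis^N}|\nabla_H\chi_R|^2B^2=O(R^{-N})\qquad(R\to\infty).
\end{equation}
It follows that \(\chi_RU\to U\) in energy, so \(U\in\dot H^1\) whenever
\(u\) is smooth. Conversely, every \(U\in C_c^\infty(\Heis^N)\) has a smooth
spherical form. Thus \eqref{eq:cayley} identifies \(\dot H^1\) with the
completion of \(C^\infty(\Sph)\) under \(\cE^{1/2}\).

\subsection{Bubbles and centering}

A \emph{frame} \(g=(h,Z_0,t_0)\in(0,\infty)\times\Heis^N\) acts by
\[
 (\cT_gU)(Z,t)=h^{-N}U\Bigl(\frac{Z-Z_0}h,
 \frac{t-t_0+2\im\langle Z,Z_0\rangle}{h^2}\Bigr).
\]
These maps form the group of left translations and dilations, and they
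preserve \(\|U\|_q\) and \(\|\nabla_HU\|_2\). With
\(\lambda=h^2+|Z_0|^2+it_0\), we have
\begin{equation}\label{eq:psi}
 \cT_gB=h^N|\psi_g|^{-N},\qquad
 \psi_g=|Z|^2-it-2\langle Z,Z_0\rangle+\lambda .
\end{equation}
The formula \(a=(2Z_0,1-\bar\lambda)/(1+\bar\lambda)\) is a bijection from
frames onto the open unit ball of \(\C^{N+1}\). It gives
\(1-|a|^2=4h^2/|1+\lambda|^2\) and
\(\psi_g=\frac12(1+\lambda)\,\omega\,(1-\langle\cC,a\rangle)\). Hence the
spherical form of \(\cT_gB\) is
\[
 b_a(\zeta)=\frac{(1-|a|^2)^{N/2}}{|1-\langle\zeta,a\rangle|^N}.
\]
Since \(b_0=1\), invariance under frames gives
\begin{equation}\label{eq:bubble}
 \cE(b_a)=\|b_a\|_q=1 .
\end{equation}

Call \(g\) \emph{reduced} if \(Z_0=(z_0,0)\), that is, if
\(a\in\C^n\times\{0\}\times\C\). Reduced frames form a subgroup that commutes
with \(U(\ell)\), and for them \(\cT_gB=h^NB_{h^2,z_0,t_0}^\uparrow\). So
\(\cone\) lifts to the real multiples of the reduced orbit of \(B\). By
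Lemma~\ref{lem:lift}, \(\cone\subset\dot S^1_\ell(\Ucal)\).

We say that \(u\) is \emph{centered} if \(\int\zeta\,|u|^q\dd\sigma=0\). The
next lemma is Hersch's normalization, obtained by the barycenter method of
\cite{BCG}.

\begin{lemma}[Centering]\label{lem:center}
For \(0\neq U\in C_c^\infty(\Heis^N)\) there is a frame \(k\) such that the
spherical form of \(\cT_k^{-1}U\) is centered. If \(U\) is
\(U(\ell)\)-invariant, \(k\) can be taken reduced.
\end{lemma}

\begin{proof}
Consider
\[
 \Psi_U(g)=\int_{\Heis^N}|U|^q\log\cT_gB
 =\text{const}+m\int|u|^q\log b_a\dd\sigma .
\]
We have \(\log b_a\leq\frac N2\log(1-|a|^2)
-N\log(1-|\langle\zeta,a/|a|\rangle|)\). Since \(u\) is bounded and
\(\log(1-|\zeta_1|)\in L^1(\sigma)\), it follows that \(\Psi_U\to-\infty\) as
\(|a|\to1\). Let \(k\) maximize \(\Psi_U\). By a change of variables,
\(\Psi_{\cT_k^{-1}U}(g)-\Psi_U(kg)\) does not depend on \(g\). After
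replacing \(U\) by \(\cT_k^{-1}U\), the maximum is therefore at \(a=0\). As
\(\log b_a=N\re\langle\zeta,a\rangle+O(|a|^2)\), the function \(u\) is now
centered.

If \(U\) is invariant, maximize over reduced frames instead. This removes the
components of \(\int\zeta|u|^q\dd\sigma\) in \(\C^n\times\{0\}\times\C\). The
others vanish by the symmetry \(w\mapsto-w\).
\end{proof}

\section{The sharp inequality and stability}\label{sec:stability}

\subsection{Averaging over bubbles}

Fix \(0<r<1\), and let \(\Av\) denote the uniform average over
\(\{a\in\C^{N+1}:|a|=r\}\). On this set \(\cD(b_a)\) has a constant value
\(d_r\).

\begin{lemma}[Averaging identities]\label{lem:average}
For every \(u\in C^\infty(\Sph)\),
\[
 \Av\|ub_a\|_q^q=\|u\|_q^q,\qquad \Av\cE(ub_a)=\cE(u)-d_r\cD(u).
\]
\end{lemma}

\begin{proof}
For unitary \(R\) we have \(b_{Ra}(R\zeta)=b_a(\zeta)\). So the averages of
\(b_a^q\), \(b_a^2\), and \(|\nabla_bb_a|^2\) do not depend on \(\zeta\).
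Integrating in \(\zeta\) and using \eqref{eq:bubble}, we find
\[
 \Av b_a^q=1,\qquad \Av b_a^2=1-d_r,\qquad \Av|\nabla_bb_a|^2=N^2d_r .
\]
This proves the first identity. In
\[
 |\nabla_b(ub_a)|^2=b_a^2|\nabla_bu|^2+u^2|\nabla_bb_a|^2
 +u\,\nabla_bu\cdot\nabla_b(b_a^2),
\]
the last term has average zero because \(\Av b_a^2\) is constant. Hence
\[
 \Av\cE(ub_a)=(1-d_r)\cE(u)+d_r\|u\|_2^2=\cE(u)-d_r\cD(u).\qedhere
\]
\end{proof}

\begin{lemma}[Nearly constant bubbles]\label{lem:small}
If \(|a|=r\leq1/(2Q+4)\), then \(d_r\geq r^2/3\), and \(b_a^q\) differs on
\(\Sph\) from a real affine function of \(\zeta\) by at most
\(Q(Q+1)r^2\).
\end{lemma}

\begin{proof}
Put \(x=\langle\zeta,a\rangle\), so that \(|x|\leq r\). Bernoulli's
inequality gives \((1-r)^{Q+2}\geq\frac12\). Differentiating \(b_a\),
\[
 N^{-2}|\nabla_bb_a|^2=\frac{(1-r^2)^N}{|1-x|^Q}\,(r^2-|x|^2)
 \geq(1-r)^Q(r^2-|x|^2)\geq\frac{r^2-|x|^2}2 .
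\]
Since \(\int|x|^2\dd\sigma=r^2/(N+1)\leq r^2/3\), the first claim follows.

Next, \(b_a^q=(1-r^2)^{N+1}|1-x|^{-Q}\). On the disc \(|x|\leq r\), the real
Hessian of \(|1-x|^{-Q}\) has operator norm
\(Q(Q+1)|1-x|^{-Q-2}\leq2Q(Q+1)\). Taylor's formula at \(x=0\) gives the
second claim.
\end{proof}

\subsection{The estimate for centered functions}

Let
\[
 S=\inf\{\cE(u):u\in C^\infty(\Sph),\ \|u\|_q=1\}.
\]
So far we know only that \(0<S\leq1\), by \eqref{eq:FS},
\eqref{eq:cayley}, and the choice \(u=1\).

\begin{proposition}[Centered estimate]\label{prop:main}
If \(u\in C^\infty(\Sph)\) is centered and \(\|u\|_q=1\), then
\begin{equation}\label{eq:centered}
 \cE(u)-S\geq\kappa\,\cE(u-\bar u).
\end{equation}
Moreover, \(S=1\).
\end{proposition}

\begin{proof}
Changing the sign of \(u\) if necessary, assume \(\bar u\geq0\). Take
\(r=1/(14Q^2)\) and put \(F(a)=\|ub_a\|_q^q>0\), so that \(\Av F=1\).

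\emph{Step 1: The averaged inequality.}
The definition of \(S\) and the convexity of \(F\mapsto F^{-2/Q}\) give
\[
 \cE(ub_a)\geq SF^{2/q}=SF\cdot F^{-2/Q}
 \geq SF\Bigl(1-\frac2Q(F-1)\Bigr).
\]
Average this using Lemma~\ref{lem:average}. Since
\(\Av F(F-1)=\Av(F-1)^2\), we obtain
\begin{equation}\label{eq:key}
 \cE(u)-S\geq d_r\cD(u)-\frac{2S}Q\Av(F-1)^2 .
\end{equation}

\emph{Step 2: The variance.}
By \eqref{eq:bubble}, \(F(a)-1=\int(|u|^q-1)\,b_a^q\dd\sigma\). The
hypotheses on \(u\) say that \(|u|^q-1\) is orthogonal to every affine
function. Lemma~\ref{lem:small} therefore gives
\[
 |F(a)-1|\leq Q(Q+1)r^2\,\bigl\||u|^q-1\bigr\|_1 .
\]
For \(0\leq s\leq1\), the function \(u_s=1-s+su\) has \(\|u_s\|_q\leq1\). By
H\"older's inequality,
\[
 \bigl\||u|^q-1\bigr\|_1
 \leq q\int_0^1\!\!\int|u_s|^{q-1}|u-1|\dd\sigma\dd s
 \leq q\|u-1\|_q\leq2q\|u-\bar u\|_q ,
\]
where the last step uses
\(|1-\bar u|=\bigl|\|u\|_q-\|\bar u\|_q\bigr|\leq\|u-\bar u\|_q\). Now
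\(2q(Q+1)\leq7Q\) and \(S\|u-\bar u\|_q^2\leq\cE(u-\bar u)\), so
\[
 S\,(F-1)^2\leq49\,Q^4r^4\,\cE(u-\bar u).
\]

\emph{Step 3: Conclusion.}
Lemma~\ref{lem:small} and \eqref{eq:poincare} give
\(d_r\cD(u)\geq(r^2/Q)\,\cE(u-\bar u)\). Thus \eqref{eq:key} becomes
\[
 \cE(u)-S\geq\frac{r^2}Q\bigl(1-98\,Q^4r^2\bigr)\cE(u-\bar u)
 =\frac{\cE(u-\bar u)}{392\,Q^5},
\]
which proves \eqref{eq:centered}.

By the density of \(C_c^\infty(\Heis^N)\) and Lemma~\ref{lem:center}, there
are smooth centered \(u_k\) with \(\|u_k\|_q=1\) and \(\cE(u_k)\to S\). By
\eqref{eq:centered},
\(S\|u_k-\bar u_k\|_q^2\leq\cE(u_k-\bar u_k)\to0\). Since \(S>0\), this
forces \(|\bar u_k|\to1\). But \(\cE(u_k)\geq\bar u_k^2\), so \(S=1\).
\end{proof}

\subsection{Return to the Siegel domain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(u\) be the spherical form of \(v^\uparrow\), and put
\(K=4N^2m/c_\ell\). Since \(S_\ell=4N^2(m/c_\ell)^{1-2/q}\),
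Lemma~\ref{lem:lift} and \eqref{eq:cayley} give
\begin{equation}\label{eq:dictionary}
 E_\ell(v)=K\cE(u),\qquad S_\ell\|v\|_{L^q(\mu_\ell)}^2=K\|u\|_q^2 .
\end{equation}
Both sides of \eqref{eq:main} are continuous on \(\dot S^1_\ell(\Ucal)\),
homogeneous of degree two, and invariant under reduced frames. By
Lemma~\ref{lem:center}, we may thus assume that \(v\in C_c^\infty(\Ucal)\),
that \(u\) is centered, and that \(\|u\|_q=1\). The constant \(\bar u\)
corresponds to \(\bar uB_{1,0,0}\in\cone\). Multiplying \eqref{eq:centered}
by \(K\) gives
\[
 E_\ell(v)-S_\ell\|v\|_{L^q(\mu_\ell)}^2
 \geq\kappa\,E_\ell(v-\bar uB_{1,0,0}),
\]
and \eqref{eq:main} follows.

The left side of \eqref{eq:main} vanishes on \(\cone\) by
\eqref{eq:bubble} and \eqref{eq:dictionary}. Conversely, suppose that it
vanishes at some \(v\neq0\). By \eqref{eq:main}, \(u\) is an \(L^q\)-limit of
functions \(A_kb_{a_k}\) with \(a_k\in\C^n\times\{0\}\times\C\). Then
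\(|A_k|\to\|u\|_q\), so along a subsequence \(A_k\to A\) and \(a_k\to a\). If
\(|a|=1\), then \(b_{a_k}\to0\) almost everywhere, contrary to \(u\neq0\).
Hence \(|a|<1\) and \(u=Ab_a\), that is, \(v\in\cone\).
\end{proof}

\begin{remark}
With all frames in place of the reduced ones, the same lines prove the sharp
inequality of Jerison--Lee and the stability theorem of Loiudice on
\(\Heis^N\), \(N\geq2\).
\end{remark}

\section{Classification of weak solutions}\label{sec:class}

\subsection{The divergence inequality}

On \(\Heis^N\), let
\(L_\alpha=\frac12(X_\alpha-iY_\alpha)
=\partial_{Z_\alpha}+i\bar Z_\alpha\partial_t\), and let \(L_{\bar\alpha}\)
be its conjugate. Subscripts on scalar functions denote derivatives, as in
\(f_{\alpha\bar\beta}=L_{\bar\beta}L_\alpha f\), and repeated indices are
summed. The only nonzero commutators among these fields and \(\partial_t\)
are
\begin{equation}\label{eq:comm}
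 [L_{\bar\beta},L_\alpha]=2i\delta_{\alpha\beta}\partial_t .
\end{equation}
For a smooth real \(f\), put
\[
 |\partial f|^2=f_\alpha f_{\bar\alpha},\qquad
 s=|\partial f|^2+e^{2f},\qquad \tau=f_t,\qquad p=s-i\tau .
\]
We have \(\re f_{\alpha\bar\alpha}=\frac14\Delta_{\Heis^N}f\) and
\(\im f_{\alpha\bar\alpha}=N\tau\). Hence \(U=(2N)^Ne^{Nf}\) solves
\(-\Delta_{\Heis^N}U=U^{q-1}\) exactly when
\begin{equation}\label{eq:f}
 f_{\alpha\bar\alpha}=-Np .
\end{equation}
Following \cite{JL88}, define
\begin{gather*}
 D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad
 E_{\alpha\bar\beta}=f_{\alpha\bar\beta}+p\,\delta_{\alpha\beta},\qquad
 \Sigma=\sum_{\alpha,\beta}
 \bigl(|D_{\alpha\beta}|^2+|E_{\alpha\bar\beta}|^2\bigr),\\
 D_\alpha=D_{\alpha\beta}f_{\bar\beta},\qquad
 E_\alpha=E_{\alpha\bar\beta}f_\beta,\qquad
 G_\alpha=i\tau_\alpha+pf_\alpha .
\end{gather*}
Without indices, \(D,E,G\) denote the three vectors in the last line.

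\begin{lemma}[Jerison--Lee]\label{lem:JL}
If \(f\) solves \eqref{eq:f} and \(V=s(D+E)-i\tau(2D-2E+3G)\), then
\[
 \re L_{\bar\alpha}\bigl(e^{2(N-1)f}V_\alpha\bigr)\geq e^{2(N-1)f}M,
 \qquad M=e^{2f}\Sigma+|G|^2+|G+D|^2+|G-E|^2 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:JL}.

\subsection{Weak solutions}

We use the following regularity fact: a nonnegative nonzero weak solution
\(U\in\dot H^1\) of \(-\Delta_{\Heis^N}U=U^{q-1}\) is smooth and positive
(\cite[Section~5]{JL87}; see also \cite[Theorem~3.6]{IV}).

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Step 1: Smoothness and decay.}
By density and Lemma~\ref{lem:lift}, \(U=v^\uparrow\) satisfies
\(\int\nabla_HU\cdot\nabla_H\Phi=\int U^{q-1}\Phi\) for all invariant
\(\Phi\in\dot H^1\). Averaging \(\Phi\) over \(U(\ell)\) changes neither
side, so the identity holds for all \(\Phi\in\dot H^1\). On the sphere it
reads
\begin{equation}\label{eq:sphere}
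 4N^2\cE(u,\varphi)=\int u^{q-1}\varphi\dd\sigma ,
\end{equation}
where \(\cE(\cdot,\cdot)\) is the bilinear form of \(\cE\). By the regularity
fact, \(u\) is smooth and positive away from the point omitted by \(\cC\).
The same applies to every unitary rotation of \(u\), so \(u\) is smooth and
positive on all of \(\Sph\).

Thus \(U=(2N)^Ne^{Nf}\) with \(f=-\log|\omega|+\phi\circ\cC\) and
\(\phi\in C^\infty(\Sph)\). We have \(\omega_\alpha=2\bar Z_\alpha\),
\(\omega_{\bar\alpha}=0\), \(\omega_t=-i\), and \(1+|Z|^2\leq|\omega|\). So
the horizontal and \(t\)-derivatives of \(\cC\) are \(O(|\omega|^{-1})\), and
\(e^f\), \(|\partial f|^2\), and \(\tau\) are all \(O(|\omega|^{-1})\).
Consequently \(e^{2(N-1)f}|p|^2\leq CB^2\).

\emph{Step 2: Vanishing of the tensors.}
Multiply the inequality of Lemma~\ref{lem:JL} by \(\chi_R^2\) and integrate
by parts. Since \(|V|\leq C|p|M^{1/2}\), the Cauchy--Schwarz inequality and
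\eqref{eq:cutoff} give
\[
 \int\chi_R^2\,e^{2(N-1)f}M
 \leq C\int|\nabla_H\chi_R|^2e^{2(N-1)f}|p|^2=O(R^{-N}).
\]
Hence \(D_{\alpha\beta}=E_{\alpha\bar\beta}=G_\alpha=0\).

\emph{Step 3: Integration.}
Put \(\psi=1/p\), which has positive real part. Formula
\eqref{eq:dp} of the appendix gives \(\psi_{\bar\alpha}=0\) and
\(\psi_\alpha=-2\psi f_\alpha\). It follows that
\[
 \psi_{\alpha\beta}=-2\psi D_{\alpha\beta}=0,\qquad
 \psi_{\alpha\bar\beta}=-2\psi f_{\alpha\bar\beta}=2\delta_{\alpha\beta},
\]
and then \(\psi_t=-i\) by \eqref{eq:comm}. So \(\psi-\omega\) is independent
of \(t\) and is a holomorphic affine function of \(Z\). We can therefore write
\(\psi=|Z|^2-it-2\langle Z,Z_0\rangle+\lambda\). Here
\(\re\lambda-|Z_0|^2=\re\psi(Z_0,0)>0\), so \(\psi=\psi_g\) for a frame
\(g\).

The real function \(e^{2f}|\psi|^2\) is annihilated by every \(L_\alpha\),
and is thus constant. By \eqref{eq:psi}, \(U=A\,\cT_gB\) with \(A>0\). The
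spherical form of the solution \(\cT_g^{-1}U\) is the constant \(A\), so
\eqref{eq:sphere} gives \(A=(2N)^N\). Finally, \((Z_0,t_0)\) is the only
maximum point of the invariant function \(U\), so \(g\) is reduced. This is
the assertion, with \(\beta=h^2\).
\end{proof}

\appendix

\section{The divergence identity}\label{app:JL}

\begin{proof}[Proof of Lemma~\ref{lem:JL}]
The matrix \(D_{\alpha\beta}\) is symmetric. By \eqref{eq:comm} and
\eqref{eq:f}, \(E_{\alpha\bar\beta}\) is Hermitian and trace-free, and
\(f_{\bar\beta\alpha}=E_{\alpha\bar\beta}-\bar p\,\delta_{\alpha\beta}\). For
a vector \(W\), write
\[
 \widehat W=W_\alpha f_{\bar\alpha},\qquad
 \operatorname{div}W=e^{-2(N-1)f}L_{\bar\alpha}(e^{2(N-1)f}W_\alpha)
 =L_{\bar\alpha}W_\alpha+2(N-1)\widehat W .
\]
Note that \(\widehat E\) is real. The definitions give
\begin{equation}\label{eq:ds}
 s_\alpha=(D+E)_\alpha+pf_\alpha,\qquad
 i\tau_\alpha=G_\alpha-pf_\alpha,\qquad
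 s_t=2\im\widehat G+2s\tau ,
\end{equation}
and hence
\begin{equation}\label{eq:dp}
 p_\alpha=(D+E-G)_\alpha+2pf_\alpha,\qquad
 p_{\bar\alpha}=\overline{(D+E+G)_\alpha}.
\end{equation}
Differentiating \eqref{eq:f} and using \eqref{eq:comm}, we get
\begin{align*}
 L_{\bar\alpha}D_{\alpha\beta}
 &=-Np_\beta+2i\tau_\beta+2(N+1)pf_\beta-2E_\beta
  =-ND_\beta+(N+2)(G-E)_\beta,\\
 L_{\bar\alpha}E_{\alpha\bar\beta}&=(1-N)p_{\bar\beta},\\
 L_{\bar\alpha}G_\alpha&=-iNp_t+p_{\bar\alpha}f_\alpha-Np^2 .
\end{align*}
By \eqref{eq:ds}, \(\im(ip_t+p^2)=s_t-2s\tau=2\im\widehat G\). The product
rule and \eqref{eq:dp} now yield
\begin{align*}
 \operatorname{div}D&=\textstyle\sum|D_{\alpha\beta}|^2
  +N\widehat D+(N+2)(\widehat G-\widehat E),\\
 \operatorname{div}E&=\textstyle\sum|E_{\alpha\bar\beta}|^2
  +(N-1)\bigl(\widehat E-\overline{\widehat D+\widehat G}\,\bigr),\\
 \im\operatorname{div}G&=-\im(\widehat D+3\widehat G).
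\end{align*}
Put \(W=2D-2E+3G\) and
\(\Lambda=\widehat W-\widehat D-\widehat E
=\widehat D-3\widehat E+3\widehat G\). In the following two combinations the
dimension cancels:
\[
 \re\operatorname{div}(D+E)=\Sigma+\re\Lambda,\qquad
 \im\operatorname{div}W=-\im\Lambda .
\]
Since \(V=s(D+E)-i\tau W\), the conjugates of the first two formulas in
\eqref{eq:ds} give
\[
 \re\operatorname{div}V
 =s(\Sigma+\re\Lambda)-\tau\im\Lambda
 +|D+E|^2+\re\langle W,G\rangle-\re(\bar p\Lambda).
\]
The terms in \(\Lambda\) cancel, because
\(\re(\bar p\Lambda)=s\re\Lambda-\tau\im\Lambda\). Completing squares,
\[
 \re\operatorname{div}V
 =s\Sigma+2\re\langle D,E\rangle+|G|^2+|G+D|^2+|G-E|^2 .
\]
Finally, \(2|\langle D,E\rangle|\leq|D|^2+|E|^2\leq|\partial f|^2\Sigma\) and
\(s-|\partial f|^2=e^{2f}\). Hence \(\re\operatorname{div}V\geq M\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} T.~Aubin, \emph{Meilleures constantes dans le th\'eor\`eme
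d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la
transformation conforme de la courbure scalaire}, J. Funct. Anal. \textbf{32}
(1979), 148--174.

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, \emph{The
Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom.
Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem{BCG} G.~Besson, G.~Courtois, and S.~Gallot, \emph{Entropies et
rigidit\'es des espaces localement sym\'etriques de courbure strictement
n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev
inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{CY} S.-Y.~A. Chang and P.~C. Yang, \emph{A perturbation result in
prescribing scalar curvature on \(S^n\)}, Duke Math. J. \textbf{64} (1991),
27--69.

\bibitem{CL} L.~Chen and G.~Lu, \emph{Sharp Moser--Onofri inequality on the
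CR sphere under zero-moment constraints and its application to the stability
of the CR Moser--Onofri inequality}, arXiv:2610.29877.

\bibitem{CLTW} L.~Chen, G.~Lu, H.~Tang, and B.~Wang, \emph{Asymptotically
sharp stability of Sobolev inequalities on the Heisenberg group with
dimension-dependent constants}, J. Math. Pures Appl. \textbf{206} (2026),
103832.

\bibitem{DEFFL} J.~Dolbeault, M.~J. Esteban, A.~Figalli, R.~L. Frank, and
M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with
optimal dimensional dependence}, Camb. J. Math. \textbf{13} (2025), 359--430.

\bibitem{DEL} J.~Dolbeault, M.~J. Esteban, and M.~Loss, \emph{Interpolation
inequalities on the sphere: linear vs.\ nonlinear flows}, Ann. Fac. Sci.
Toulouse Math. (6) \textbf{26} (2017), 351--379.

\bibitem{ELS} R.~Eldan, J.~Lehec, and Y.~Shenfeld, \emph{Stability of the
logarithmic Sobolev inequality via the F\"ollmer process}, Ann. Inst. Henri
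Poincar\'e Probab. Stat. \textbf{56} (2020), 2253--2269.

\bibitem{Fo} G.~B. Folland, \emph{The tangential Cauchy--Riemann complex on
spheres}, Trans. Amer. Math. Soc. \textbf{171} (1972), 83--133.

\bibitem{FS} G.~B. Folland and E.~M. Stein, \emph{Estimates for the
\(\bar\partial_b\) complex and analysis on the Heisenberg group}, Comm. Pure
Appl. Math. \textbf{27} (1974), 429--522.

\bibitem{FL} R.~L. Frank and E.~H. Lieb, \emph{Sharp constants in several
inequalities on the Heisenberg group}, Ann. of Math. (2) \textbf{176} (2012),
349--381.

\bibitem{HW} F.~Hang and X.~Wang, \emph{A simpler proof of Frank and Lieb's
sharp inequality on the Heisenberg group}, arXiv:2211.10301.

\bibitem{He} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A
\textbf{270} (1970), 1645--1648.

\bibitem{IV} S.~Ivanov and D.~Vassilev, \emph{The Lichnerowicz and Obata
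first eigenvalue theorems and the Obata uniqueness result in the Yamabe
problem on CR and quaternionic contact manifolds}, Nonlinear Anal.
\textbf{126} (2015), 262--323.

\bibitem{JL87} D.~Jerison and J.~M. Lee, \emph{The Yamabe problem on CR
manifolds}, J. Differential Geom. \textbf{25} (1987), 167--197.

\bibitem{JL88} D.~Jerison and J.~M. Lee, \emph{Extremals for the Sobolev
inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math.
Soc. \textbf{1} (1988), 1--13.

\bibitem{Li} J.~Li, \emph{Critical Geller equations on complex hyperbolic
space: sharp stability, ground-state symmetry, and global compactness},
arXiv:2608.07240.

\bibitem{Lo} A.~Loiudice, \emph{Improved Sobolev inequalities on the
Heisenberg group}, Nonlinear Anal. \textbf{62} (2005), 953--962.

\bibitem{WZ} G.~Wang and M.~Zhang, \emph{Another sharp criterion for Dirac
zero modes}, arXiv:2609.34958.

\bibitem{WYY} J.~Wei, Z.~Yan, and Z.~Ye, \emph{Sharp Aubin inequalities on
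\(\mathbb S^n\)}, arXiv:2610.23069.

\end{thebibliography}

\end{document}
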